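\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\suc}{succ}
\newcommand{\forc}{\Vdash}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large Preserving Outer Measure in Limits}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Kellner and Shelah proved that a countable support iteration of nep forcings,
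none of which makes the old reals Lebesgue null, keeps every old non-null set
non-null, and likewise for meager. We extend their theorem from these two
ideals to \emph{all} Suslin ccc ideals. For each such ideal, strong
preservation of generics is iterable, with arbitrary proper iterands
(section~\ref{sec:iter}).

We also prove their conjecture that preservation of positivity is not iterable
for proper forcings in general. For meager we give a consistent counterexample
(section~\ref{sec:cohen}). For Lebesgue null we give one in ZFC: an iteration
of length $\omega$ of proper forcings, each preserving the outer measure of
every set, whose limit makes the old reals null (section~\ref{sec:random}).
So Raghavan's limit theorem for ``the old reals are not meager'' has no
analogue for measure.

The paper continues \cite{KS}. Earlier work is discussed in
section~\ref{sec:pres}, and background on nep forcing is in \cite{Ke,Sh630}.

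\tableofcontents

\section{Notation and Basic Facts}\label{sec:basic}

Smaller conditions are stronger. Models $N\prec H(\chi)$ are countable, $\chi$
is regular and large, and $N$ contains the forcings and parameters under
discussion. A Borel set is identified with its code and is reinterpreted in
extensions. An arbitrary set $X$ of reals is not reinterpreted. Lebesgue
measure on $2^\omega$ is $\lambda$. We quote \cite{KS} with the numbering of
its arXiv version of May 2004.

We use the product lemma in the following form.

\begin{Lem}\label{lem:swap}
Let $P_0,P_1$ be forcings in an inner model $M$. If $G_0$ is $P_0$-generic
over $M$ and $G_1$ is $P_1$-generic over $M[G_0]$, then $G_0$ is generic over
$M[G_1]$.
\end{Lem}

\subsection*{Suslin ccc Ideals}

Let $Q$ be a Suslin ccc forcing with a generic real $\dot\eta$, as in
\cite[\S1]{KS}. Its \emph{Suslin ccc ideal} $I$ is generated by the Borel sets
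$A$ with $\forc_Q\dot\eta\notin A$. Random forcing gives the null ideal and
Cohen forcing the meager ideal. Hechler and amoeba forcing give further
examples. Sets outside $I$ are \emph{positive}. We need only the following
properties of $I$ (see \cite[Lemma 1.1]{KS} and \cite{Ke}).

\begin{Lem}\label{lem:ideal}
In $V$ and in every forcing extension, $I$ is a $\sigma$-ideal and
$\mathrm{Borel}/I$ is ccc. For Borel $A$, the statement $A\in I$ is absolute
between a universe and its forcing extensions.
\end{Lem}

$\Gen(N)$ is the set of reals that avoid all Borel sets of $I$ coded in $N$.
It is Borel, and its complement is in $I$. A Borel set $B\supseteq X$ is an
\emph{outer measure} of $X$ if every Borel subset of $B\setminus X$ is in $I$.

\section{Preservation and Limits}\label{sec:pres}

The next two definitions are \cite[2.1, 3.8]{KS}.

\begin{Def}
$P$ \emph{preserves outer measure} if, whenever $B$ is an outer measure of a
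set $X$, $P$ forces that $B$ is still an outer measure of $X$. If this is
required only when $X$ is the set of old elements of a Borel set, $P$
\emph{preserves Borel outer measure}.
\end{Def}

A forcing that preserves outer measure keeps positive sets positive. For the
meager ideal the converse holds too \cite[5.1]{KS}. For the null ideal,
preserving outer measure means preserving the number $\lambda^*(X)$ for all
$X$. For both of these ideals, preserving Borel outer measure is equivalent to
keeping the set of old reals positive \cite[\S2]{KS}.

\begin{Def}\label{def:strong}
Let $\dot T$ be a $P$-name for a positive Borel set. A positive Borel set $T$
is an \emph{interpretation} of $\dot T$ below $p$ if for each positive Borel
$A\subseteq T$ some $p'\le p$ forces $A\cap\dot T\notin I$.

$P$ \emph{strongly preserves generics} if, given such $p,T,\dot T$ in
$N\prec H(\chi)$ and $\eta\in T\cap\Gen(N)$, some $N$-generic $q\le p$ forces
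$\eta\in\dot T\cap\Gen(N[G])$.
\end{Def}

Nep (non-elementary proper) forcings are definable forcings that have generic
conditions over all countable models of a suitable fragment of ZFC. They
include the Suslin proper forcings and Sacks, Miller and Laver forcing. They
enter this paper only through the following theorem, which builds on
\cite{Sh630}.

\begin{Thm}[{Kellner and Shelah \cite[4.1]{KS}}]\label{thm:KS}
Let $I$ be a Suslin ccc ideal. A nep forcing that preserves Borel outer
measure strongly preserves generics.
\end{Thm}

Here and in Corollary~\ref{cor:nep} we read the hypotheses absolutely: the
definition of the forcing should satisfy them in every forcing extension as
well.

Theorem~\ref{thm:KS} concerns a single step. To pass through limits,
\cite{KS} uses a direct argument for the meager ideal, and for the null ideal
the preservation theorem for unions of closed relations from
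\cite[XVIII, \S3]{Shf} and \cite{Go}. So the iteration theorems
\cite[5.3, 6.5]{KS} cover just these two ideals. Zapletal's ergodic iteration
theorem \cite[\S6.3]{Za08}, \cite{Za10} covers more ccc ideals, but it
requires the ideal to be ergodic and the iterands to be suitably definable
quotients $\mathrm{Borel}/J$. Theorem~\ref{thm:iter} needs neither assumption.

What happens if the iterands are only known to be proper and to preserve
positivity? In \cite[\S2]{KS} it is conjectured, for both null and meager,
that the limit consistently need not preserve positivity. The example given
there is weaker: one particular set stays positive at the finite stages and
becomes small in the limit, but the iterands destroy other positive sets.
Raghavan \cite{Ra} later proved a positive result for meager. A countable
support iteration of proper forcings of limit length does not make the old
reals meager unless an initial segment does. As far as we know, the conjecture
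and the measure version of Raghavan's theorem have remained open.
Theorems~\ref{thm:cohen} and~\ref{thm:random} prove the first and refute the
second.

Both counterexamples follow one plan. At stage $n$ each point of a positive
set $X$ has a countable ordinal as its rank, and the points of any one rank
form a small set. The next iterand lowers all nonzero ranks generically and
makes the new level sets small. This harms no old positive set. A name for a
small set involves only the ranks below some $\delta<\omega_1$, and we can keep
the points relevant to a given real at rank $\ge\delta$. But every point
reaches rank $0$ after finitely many steps, so in the limit $X$ is a countable
union of small sets.

\section{Iterating Strong Preservation}\label{sec:iter}

Fix an arbitrary Suslin ccc ideal $I$.

\begin{Thm}\label{thm:iter}
Let $(P_\alpha,\dot R_\alpha:\alpha<\kappa)$ be a countable support iteration
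of proper forcings, where each $\dot R_\alpha$ is forced to strongly preserve
generics. Then $P_\kappa$ strongly preserves generics, and it preserves outer
measure.
\end{Thm}

With Theorem~\ref{thm:KS} this gives:

\begin{Cor}\label{cor:nep}
For every Suslin ccc ideal, a countable support iteration of nep forcings that
preserve Borel outer measure preserves the outer measure, and hence the
positivity, of all old sets.
\end{Cor}

For meager and null these are the iteration theorems of \cite{KS}. For general
$I$ the hypothesis cannot be weakened to ``the old reals stay positive''. Take
the ideal from \cite[\S2]{KS} that is the null ideal on one half of $2^\omega$
and the meager ideal on the other. Cohen and random forcing each keep the old
reals positive, but their composition does not.

The proof follows Shelah's proof that properness is iterable \cite{Shf}. The
difference is that we build a generic filter over $N$ for $P_\kappa*\dot Q$
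rather than for $P_\kappa$, and arrange that its generic real is the given
$\eta$. A similar device, with $P\times T$, underlies the preservation of a
Suslin tree $T$ in \cite{AS,Mi}.

\subsection*{The Algebra of Names}

Let $\bA(P)$ be the Boolean algebra of $P$-names for Borel sets, where
$a\le b$ means $\forc a\setminus b\in I$, and equivalent names are identified.
For trivial $P$ this is $\mathrm{Borel}/I$. For $p\in P$, let $[p]\in\bA(P)$
name the whole space if $p\in G$, and $\emptyset$ otherwise.

\begin{Lem}\label{lem:alg}
\begin{enumerate}
\item $\bA(P)$ is complete. If $\cX\subseteq\bA(P)$, then in $V[G]$ there is a
countable $\cX_0\subseteq\cX$ with
$(\sup\cX)[G]=\bigcup_{a\in\cX_0}a[G]$ modulo $I$.
\item If $P$ is a complete subforcing of $P'$, then $\bA(P)$ is a complete
subalgebra of $\bA(P')$.
\end{enumerate}
\end{Lem}

\begin{proof}
By the ccc in $V[G]$, there is a countable $\cX_0\subseteq\cX$ such that
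$\bigcup_{a\in\cX_0}a[G]$ includes, modulo $I$, each $a[G]$ with $a\in\cX$. A
name for this union is the least upper bound of $\cX$. By
Lemma~\ref{lem:ideal}, $\bA(P)$ is a subalgebra of $\bA(P')$. The union keeps
its defining property in the $P'$-extension, so suprema agree.
\end{proof}

In the situation of (2), let $\pi_P(b)$ be the least element of $\bA(P)$ above
$b\in\bA(P')$. Thus
\begin{equation}\label{eq:adj}
\pi_P(b)\le a\iff b\le a\qquad(a\in\bA(P)).
\end{equation}
It follows that projections preserve suprema, that they compose, and that
$a\wedge b=0$ iff $a\wedge\pi_P(b)=0$. The projection of $b$ to
$\mathrm{Borel}/I$ is called its \emph{trace}, $\tr(b)$.

If $P'=P*\dot R$ and $G$ is $P$-generic, then $b\in\bA(P')$ yields an element
$b/G$ of $\bA(R)^{V[G]}$, and
\begin{equation}\label{eq:twostep}
\pi_P(b)[G]=\tr(b/G)\quad\text{modulo }I.
\end{equation}
Indeed, for $a\in\bA(P)$ we have $b\le a$ iff $P$ forces $b/G\le a[G]$, iff
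$P$ forces $\tr(b/G)\le a[G]$. So a name for $\tr(b/G)$ satisfies
\eqref{eq:adj}.

Fix $N\prec H(\chi)$ and a real $\eta$. Elements of $\bA(P)\cap N$ are always
represented by names in $N$. Call a $V$-generic $G\subseteq P$ \emph{good} if
it is $N$-generic and $\eta\in\Gen(N[G])$. A condition is good if it forces
that $G$ is good. For good $G$, the set
\[K(G)=\{a\in\bA(P)\cap N:\eta\in a[G]\}\]
is a well defined ultrafilter on $\bA(P)\cap N$. An ultrafilter $K$ on
$\bA(P)\cap N$ is \emph{$N$-complete} if it meets each $\cX\in N$ with
$\sup\cX\in K$.

\begin{Lem}\label{lem:good}
Let $G\subseteq P$ be $V$-generic.
\begin{enumerate}
\item If $G$ is good, then $K(G)$ is $N$-complete.
\item Let $K$ be an $N$-complete ultrafilter such that
\begin{enumerate}
\item if $p\in P\cap N$ and $[p]\in K$, then $p\in G$;
\item a basic open set is in $K$ iff it contains $\eta$.
\end{enumerate}
Then $G$ is good and $K=K(G)$.
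\end{enumerate}
\end{Lem}

\begin{proof}
(1) For $\cX\in N$, choose the set $\cX_0$ of Lemma~\ref{lem:alg} in $N[G]$.
It is countable, so $\cX_0\subseteq N[G]\cap V=N$. The difference between
$(\sup\cX)[G]$ and $\bigcup_{a\in\cX_0}a[G]$ is a set of $I$ coded in $N[G]$,
so it does not contain $\eta$.

(2) If $D\in N$ is dense in $P$, then $\sup\{[p]:p\in D\}=1$. So there is
$p\in D\cap N$ with $[p]\in K$, and $p\in G$ by (a). In particular $G$ is
$N$-generic.

Suppose $a\in K$, $b\in\bA(P)\cap N$ and $a[G]\setminus b[G]\in I$. Apply the
last paragraph to the conditions deciding $a\setminus b\in I$. We get
$[p]\in K$ with $[p]\wedge a\le b$, so $b\in K$. Hence $K$ induces an
ultrafilter $H$ on the Borel sets coded in $N[G]$, by
\[a[G]\in H\iff a\in K,\]
and $H$ contains no set of $I$.

Any sequence $(B_n)\in N[G]$ of Borel sets has the form $(a_n[G])$ with
$(a_n)\in N$, and $\sup_na_n$ names its union. So if $\bigcup_nB_n\in H$, then
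some $B_n\in H$. By induction on the Borel codes in $N[G]$, starting from (b),
we get $B\in H$ iff $\eta\in B$. Therefore $\eta\in\Gen(N[G])$ and $K=K(G)$.
\end{proof}

\begin{Lem}\label{lem:star}
$P$ strongly preserves generics iff
\begin{itemize}
\item[$(*)$] for all $N$, $\eta\in\Gen(N)$ and $b\in\bA(P)\cap N$ with
$\eta\in\tr(b)$, some good condition forces $\eta\in b$.
\end{itemize}
Moreover, $(*)$ implies that $P$ preserves outer measure.
\end{Lem}

\begin{proof}
Call $b$ \emph{simple} if $b=[p]\wedge\dot T$, where $\dot T$ names a positive
Borel set. The simple elements are dense in $\bA(P)$. For an old Borel set
$A$, some $p'\le p$ forces $A\cap\dot T\notin I$ iff $A\wedge b\ne0$, iff
$A\wedge\tr(b)\neq0$. So $T$ is an interpretation of $\dot T$ below $p$ iff
$0\ne T\le\tr(b)$.

Assume $(*)$, and let $p,T,\dot T,N,\eta$ be as in
Definition~\ref{def:strong}. Some good $q$ forces $\eta\in[p]\wedge\dot T$.
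Then $q$ forces $p\in G$, so we may strengthen it to lie below $p$.

Conversely, assume strong preservation, and let $N,\eta,b$ be as in $(*)$. The
trace of $b$ is the supremum of the traces of the simple $b'\le b$. By
Lemma~\ref{lem:good}(1) for the trivial forcing, $\eta\in\tr(b')$ for one such
$b'\in N$. Apply Definition~\ref{def:strong} with $T=\tr(b')$.

Finally let $B$ be an outer measure of $X$, and suppose $p$ forces that
$\dot T$ is a positive Borel subset of $B\setminus X$. Put
$b=[p]\wedge\dot T$ and take $N\ni p,\dot T$. Since $0\ne\tr(b)\le B$, the
Borel set $B\cap\tr(b)\cap\Gen(N)$ is positive. So it contains some
$\eta\in X$. By $(*)$, some condition forces $p\in G$ and $\eta\in\dot T$, a
contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:iter}}

Fix $N$ containing the iteration, and $\eta\in\Gen(N)$. Write $\bA_\alpha$ and
$\pi_\alpha$ for $\bA(P_\alpha)$ and $\pi_{P_\alpha}$, and $K_\alpha$ for
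$K(G_\alpha)$. If $\alpha\le\beta$ are in $N$ and $G_\beta$ is good, then
$G_\alpha$ is good and $K_\alpha=K_\beta\cap\bA_\alpha$.

The case $\alpha=0$, $\beta=\kappa$ of the next lemma is $(*)$ for $P_\kappa$.
So the lemma proves the theorem.

\begin{Lem}
Let $\alpha\le\beta\le\kappa$ be in $N$. Let $q\in P_\alpha$ be good, and let
$\dot b$ be a $P_\alpha$-name such that $q$ forces
$\dot b\in\bA_\beta\cap N$ and $\pi_\alpha(\dot b)\in K_\alpha$. Then there is
a good $q'\in P_\beta$ with $q'\res\alpha=q$ that forces $\dot b\in K_\beta$.
\end{Lem}

\begin{proof}
We use induction on $\beta$, for all $\alpha$ at once. The case $\alpha=\beta$
is trivial.

\emph{Successor step, $\beta=\gamma+1$.} Applying the induction hypothesis to
$\pi_\gamma(\dot b)$, we may assume $\alpha=\gamma$. Work in $V[G_\gamma]$
with $q\in G_\gamma$, and let $b$ be the value of $\dot b$. Then
$b/G_\gamma\in N[G_\gamma]$ and $\eta\in\Gen(N[G_\gamma])$. Also
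$\eta\in\tr(b/G_\gamma)$, by \eqref{eq:twostep}. So $(*)$ for $R_\gamma$ gives
a condition that is good for $N[G_\gamma]$ and $\eta$ and that forces
$\eta\in b/G_\gamma$. Let $q'(\gamma)$ be a name for it.

\emph{Limit step.} Let $\alpha=\alpha_0<\alpha_1<\cdots$ be elements of
$N\cap\beta$, cofinal in $N\cap\beta$. Let $(D_n)$ list the dense subsets of
$\bA_\beta\setminus\{0\}$ that belong to $N$. Starting from $q_0=q$ and
$\dot b_0=\dot b$, we construct good $q_n\in P_{\alpha_n}$ and
$P_{\alpha_n}$-names $\dot b_n$ such that
\begin{itemize}
\item $q_n$ forces $\dot b_n\in\bA_\beta\cap N$ and
$\pi_{\alpha_n}(\dot b_n)\in K_{\alpha_n}$;
\item $q_{n+1}\res\alpha_n=q_n$, and $q_{n+1}$ forces
$\dot b_{n+1}\le\dot b_n$ and $\dot b_{n+1}\in D_n$.
\end{itemize}
Given $q_n$ and $\dot b_n$, work in $V[G_{\alpha_n}]$ with
$q_n\in G_{\alpha_n}$. The set $\{\pi_{\alpha_n}(c):c\le b_n,\ c\in D_n\}$
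belongs to $N$, and its supremum is $\pi_{\alpha_n}(b_n)$. By
Lemma~\ref{lem:good}(1) and elementarity, there is $b_{n+1}\le b_n$ in
$D_n\cap N$ with $\pi_{\alpha_n}(b_{n+1})\in K_{\alpha_n}$. Let $\dot b_{n+1}$
be a $P_{\alpha_n}$-name for it. The induction hypothesis, applied to $q_n$
and $\pi_{\alpha_{n+1}}(\dot b_{n+1})$, gives $q_{n+1}$.

Let $q'=\bigcup_nq_n$, extended trivially up to $\beta$, and let
$G_\beta\ni q'$ be generic. The $b_n$ generate a filter $K$ on
$\bA_\beta\cap N$. It meets every $D_n$, so it is an $N$-complete ultrafilter.

We claim that $K\cap\bA_{\alpha_n}=K_{\alpha_n}$. Let
$a\in K\cap\bA_{\alpha_n}$, and take $m\ge n$ with $b_m\le a$. By
\eqref{eq:adj}, $\pi_{\alpha_m}(b_m)\le a$. So
$a\in K_{\alpha_m}\cap\bA_{\alpha_n}=K_{\alpha_n}$. Both sides are
ultrafilters, so they are equal.

The claim gives (b) of Lemma~\ref{lem:good}(2). For (a), let
$p\in P_\beta\cap N$ and $[p]\in K$. For every $n$ the claim gives
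$[p\res\alpha_n]\in K_{\alpha_n}$, so $p\res\alpha_n\in G_{\alpha_n}$. The
support of $p$ is contained in $N\cap\beta\subseteq\sup_n\alpha_n$. As in the
usual proof of properness, it follows that $p\in G_\beta$. Therefore $G_\beta$
is good, and $b_0\in K=K_\beta$.
\end{proof}

\section{A Counterexample for Cohen}\label{sec:cohen}

\begin{Thm}\label{thm:cohen}
Every model of CH has a proper forcing extension in which there are a
non-meager set $X$ and a countable support iteration
$(P_n,\dot R_n:n<\omega)$ of proper forcings such that
\begin{enumerate}
\item $P_n$ forces that $\dot R_n$ keeps every non-meager set non-meager;
\item $P_\omega$ forces that $X$ is meager.
\end{enumerate}
\end{Thm}

By Raghavan's theorem, $X$ cannot be the set of all old reals. It will be the
range of a sequence $\bar x=(x_i:i<\omega_1)$ of Cohen reals. For
$J\subseteq\omega_1$, let $\bC_J$ be the forcing that adds Cohen reals indexed
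by $J$. We write $\{f<\xi\}$ for $\{i:f(i)<\xi\}$, and so on.

\begin{Def}
A \emph{layering} of a universe $V\ni\bar x$ is a triple $(W,f,\bar A)$ as
follows. $V$ is a ccc extension of $W$, and $W$ satisfies ZFC+CH. The function
$f:\omega_1\to\omega_1$ is in $W$. The sequence $\bar A=(A_\xi:\xi<\omega_1)$
is in $V$ and consists of sets of ordinals. The models $M_\xi=W[\bar A\res\xi]$
for $\xi<\omega_1$ satisfy:
\begin{itemize}
\item[(L1)] every countable set of ordinals of $V$ is in some $M_\xi$;
\item[(L2)] $\bar x\res\{f<\xi\}\in M_\xi$, and $\bar x\res\{f\ge\xi\}$ is
$\bC_{\{f\ge\xi\}}$-generic over $M_\xi$.
\end{itemize}
The layering is \emph{full} if in addition
\begin{itemize}
\item[(L3)] for each $\xi$, the Cohen reals over $M_\xi$ form a comeager set
in $V$.
\end{itemize}
\end{Def}

Fix a layering of $V$. Let $\bS$ consist of the functions $s\in W$, with domain
a countable ordinal, such that $s(0)=0$ and $s(\zeta)<\zeta$ for $\zeta>0$.
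It is ordered by extension. In $W$ it is $\sigma$-closed and has size
$\aleph_1$.

\begin{Lem}\label{lem:easton}
In $V$, the forcing $\bS$ is proper and adds no countable sets of ordinals.
\end{Lem}

\begin{proof}
First, each dense open $D\subseteq\bS$ in $V$ includes a dense set from $W$.
This is Easton's argument. Work in $W$ with a name $\dot D$ that is forced to
be dense open. Below a given $s$, build a decreasing sequence $(s_\nu)$ in
$\bS$ and an antichain $(r_\nu)$ in the ccc forcing, with
$r_\nu\forc s_\nu\in\dot D$, until the antichain is maximal. This takes
countably many steps, and $\bigcup_\nu s_\nu$ is forced to be in $\dot D$.

Now let $N\prec H(\chi)^V$ and $s\in\bS\cap N$. As $\bS$ has size $\aleph_1$
in $W$, we have $\bS\cap N\in W$. For each dense $E\in N\cap W$, the set
$E\cap N$ is in $W$ and is dense in $\bS\cap N$. By the ccc, all these sets
belong to one countable family, lying in $W$, of dense subsets of $\bS\cap N$.
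In $W$, choose a decreasing sequence in $\bS\cap N$ below $s$ that meets every
member of the family. Its union extends an element of $D\cap N$ for each dense
open $D\in N$. Both claims follow.
\end{proof}

Let $\phi:\omega_1\to\omega_1$ be $\bS$-generic over $V$. A $\sigma$-closed
forcing keeps ccc forcings ccc, so $V[\phi]$ is a ccc extension of $W[\phi]$.
Also $W[\phi]$ satisfies CH. Put
\[g=\phi\circ f,\qquad L_\xi=M_\xi[\phi][\bar x\res\{g<\xi\}].\]

Let $\bU$ be the usual amoeba forcing for category (see \cite{BJ}). Its
conditions are pairs $(n,E)$, where $E\subseteq2^{<\omega}$ is the tree of a
nonempty closed nowhere dense set. An extension may increase $n$ and $E$, but
not $E\cap2^{\le n}$. This forcing is $\sigma$-centered, and the generic filter
is determined by the generic tree $u$. The set of branches of $u$ is nowhere
dense, and its finite modifications cover every meager set coded in the ground
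model.

In $V[\phi]$, let $(D_\xi:\xi\le\omega_1)$ be the finite support iteration
whose iterand at $\zeta$ is the $\bU$ of $L_\zeta[G_\zeta]$. That is, a
condition $p\in D_\xi$ is a finite function with domain included in $\xi$, and
$p(\zeta)\in L_\zeta$ is a nice $D_\zeta$-name for an element of $\bU$. The
iterands are $\sigma$-centered, so $D_{\omega_1}$ is ccc. The recursion up to
$\xi<\omega_1$ refers only to $W[\phi]$, $\bar A\res\xi$ and
$\bar x\res\{g<\xi\}$, so $D_\xi\in L_\xi$. Let
\[R=\bS*\dot D_{\omega_1}.\]
This forcing is proper.

\begin{Lem}\label{lem:cohenstep}
\begin{enumerate}
\item The $R$-extension $V[\phi][G]$ has a full layering of the form
$(W[\phi],g,\bar A')$.
\item If the given layering is full, then $R$ keeps every non-meager set of
$V$ non-meager.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $A'_\zeta$ code $A_\zeta$, $\bar x\res\{g=\zeta\}$ and the tree
$u_\zeta$ added at step $\zeta$. The resulting models are
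$M'_\xi=L_\xi[G_\xi]$.

For (L1), a countable set of ordinals has a name built from countably many
ordinals and countably many conditions, all in some $D_\xi$. Using a
well-order of $D_\xi$ in $L_\xi$, code the name by a countable set of ordinals.
By Lemma~\ref{lem:easton} the code is in $V$, hence in some $M_{\xi'}$ with
$\xi'\ge\xi$. So the set is in $M'_{\xi'}$.

For (L2), $\bar x\res\{f\ge\xi\}$ is generic over $M_\xi[\phi]$ by
Lemma~\ref{lem:swap}. Since $g\le f$ and $g\in M_\xi[\phi]$, the subsequence
$\bar x\res\{g\ge\xi\}$ is generic over $L_\xi$. The filter $G_\xi$ is generic
over $V[\phi]$ for a forcing in $L_\xi$. By Lemma~\ref{lem:swap} again,
$\bar x\res\{g\ge\xi\}$ is generic over $M'_\xi$.

(L3) holds because $u_\xi$ is $\bU$-generic over $M'_\xi$.

(2) Let $Y\in V$ be non-meager, $s\in\bS$ and $\delta_0<\omega_1$. Extend $s$
so that its domain is $\delta+1$ for some $\delta\ge\delta_0$. By (L3), some
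$y\in Y$ is Cohen over $M_{\delta+1}$. By (L1), $y\in M_\gamma$ for some
$\gamma>\delta$. Extend $s$ to $s'$ by putting $s'(\zeta)=\delta$ for
$\delta<\zeta<\gamma$.

Suppose $\phi\supseteq s'$. Then
$\{g<\delta\}\subseteq\{f\le\delta\}\cup\{f\ge\gamma\}$, so
\[L_\delta\subseteq M_{\delta+1}[\bar x\res\{f\ge\gamma\}][\phi].\]
The sequence $\bar x\res\{f\ge\gamma\}$ is generic over
$M_\gamma\supseteq M_{\delta+1}[y]$, and $\phi$ is generic over $V$, both for
forcings in $W$. Two applications of Lemma~\ref{lem:swap} show that $y$ is
Cohen over $L_\delta$. A third shows that it is Cohen over
$L_\delta[G_\delta]=M'_\delta$.

By density, $Y$ contains Cohen reals over $M'_\delta$ for unboundedly many
$\delta$. By (1), each meager Borel set of $V[\phi][G]$ is coded in some
$M'_\delta$. So no such set covers $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohen}]
Let $W$ satisfy CH, and let $\bar x$ be $\bC_{\omega_1}$-generic over $W$. Then
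$W[\bar x]$ has a layering in which $f$ is the identity and $A_\xi$ codes
$x_\xi$. Force once with the corresponding $R$, and call the resulting model
$V$. It has a full layering whose function $f_0=\phi$ is unbounded, by
genericity. So $X=\{x_i:i<\omega_1\}$ is non-meager in $V$, by (L1) and (L2).

Given a full layering of $V[G_n]$ with function $f_n$, let $R_n$ be the
corresponding $R$. By Lemma~\ref{lem:cohenstep} it preserves non-meager sets,
and it yields a full layering of $V[G_{n+1}]$ with $f_{n+1}(i)<f_n(i)$ whenever
$f_n(i)>0$.

The set $X_n=\{x_i:f_n(i)=0\}$ is included in the model $M_1$ of the $n$-th
layering. By (L3) it is meager in $V[G_n]$, and it stays meager. There is no
infinite descending sequence of ordinals, so $X=\bigcup_nX_n$ in
$V[G_\omega]$.
\end{proof}

\section{A Counterexample for Random}\label{sec:random}

\begin{Thm}[ZFC]\label{thm:random}
There is a countable support iteration $(P_n,\dot R_n:n<\omega)$ of proper
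forcings such that
\begin{enumerate}
\item $P_n$ forces that $\dot R_n$ preserves the Lebesgue outer measure of
every set;
\item $P_\omega$ forces that $2^\omega\cap V$ is Lebesgue null, and even
universally null.
\end{enumerate}
In particular, the old reals have outer measure one after each $P_n$ and are
null after $P_\omega$.
\end{Thm}

The forcings of section~\ref{sec:cohen} add Cohen reals, so they are of no use
here. We make the level sets small by a Laver-like forcing instead. For the
induction we need them to be small in a stronger sense than null.

\subsection*{Thin Sets}

A set is \emph{universally null} if it is null for every finite Borel measure
without atoms. For $\xi<\omega_1$, fix $t_\xi\in2^\omega$ coding a well-order
of $\omega$ of type $\omega+\xi$. Let $\Theta=\{t_\xi:\xi<\omega_1\}$.

\begin{Def}
$Z\subseteq2^\omega$ is \emph{thin} if some Borel function
$\psi:2^\omega\to2^\omega$ maps $Z$ one-to-one into $\Theta$.
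\end{Def}

Singletons and $\Theta$ are thin, and thin sets stay thin in extensions. Part
(1) of the next lemma is classical.

\begin{Lem}\label{lem:thin}
\begin{enumerate}
\item Thin sets are universally null.
\item Let $M$ be the transitive collapse of some $N\prec H(\chi)$, and let $Z$
be universally null (not necessarily in $N$). Then almost every $y$ is random
over $M$ and satisfies $M[y]\cap Z\subseteq M$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\nu$ be a finite Borel measure without atoms. The set WO of codes of
well-orders is coanalytic, so it has a Borel subset $B$ with
$\nu(\mathrm{WO}\setminus B)=0$. By the boundedness theorem, $B\cap\Theta$ is
countable. So $\Theta$ is universally null.

Now let $\psi$ witness that $Z$ is thin. Let $E$ be the countable set of atoms
of the image measure $\psi_*\nu$. Off $E$ this measure has no atoms, so
$\psi^{-1}(\Theta\setminus E)$ is $\nu$-null. Also $Z\cap\psi^{-1}(E)$ is
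countable. So $Z$ is $\nu$-null.

(2) If $y$ is random over $M$, each element of $2^\omega\cap M[y]$ is $\psi(y)$
for one of the countably many Borel functions $\psi$ coded in $N$. For such a
$\psi$, the set $E$ of atoms of $\psi_*\lambda$ is countable and belongs to
$N$, so $E\subseteq M$. As in (1), $\psi^{-1}(Z\setminus E)$ is null.
\end{proof}

\subsection*{Making a Function Borel}

Let $\Omega_{n,m}$ be the finite set of all functions $a:2^m\to2^n$, and let
$\Omega_n=\bigcup_m\Omega_{n,m}$. For $a\in\Omega_{n,m}$ and $e\in2^\omega$,
write $a(e)$ for $a(e\res m)$. For $A\subseteq\Omega_n$ put
\[\mu_m(A)=\frac{|A\cap\Omega_{n,m}|}{|\Omega_{n,m}|},\qquad
d(A)=\limsup_{m\to\infty}\mu_m(A).\]
The function $d$ is monotone and subadditive.

A \emph{pattern} is a finite partial function $F$ from $2^\omega$ to
$2^\omega$. Put
\[[F]_n=\{a\in\Omega_n:a(e)=F(e)\res n\text{ for all }e\in\dom F\}.\]
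For large $m$ we have $\mu_m([F]_n)=2^{-n|F|}$. Finitely many patterns with
pairwise disjoint domains give $\mu_m$-independent events for large $m$. The
use of such independent events was suggested by Shelah's construction in
\cite{Sh592}.

\begin{Lem}\label{lem:indep}
Let $M$ be a transitive model of enough of ZFC, and let $A\in M$ be a subset of
$\Omega_n$ with $d(A)>0$. If $F$ is a pattern whose domain is disjoint from
$M$, then $d(A\cap[F]_n)>0$.
\end{Lem}

\begin{proof}
We may assume $k=|F|\ge1$. Call a pattern $F'$ of size $k$ \emph{bad} if
$d(A\cap[F']_n)=0$. This is a Borel property with parameter $A$. If
$F_1,\dots,F_j$ are bad and have pairwise disjoint domains, then by
independence
\[0<d(A)\le d\Bigl(\Omega_n\setminus\bigcup_i[F_i]_n\Bigr)=(1-2^{-nk})^j.\]
So $j$ is bounded. In $M$, take such a family with $j\ge0$ maximal, and let
$E\subseteq M$ be the union of its domains. The $\Pi^1_1$ statement ``the
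domain of every bad pattern meets $E$'' holds in $M$, and therefore in $V$.
So $F$ is not bad.
\end{proof}

Let $h$ be any partial function from $2^\omega$ to $2^\omega$. Call
$A\subseteq\Omega_n$ \emph{$h$-large} if $d(A\cap[F]_n)>0$ for all patterns
$F\subseteq h$. The set $\Omega_n$ is $h$-large. The sets that are not
$h$-large form an ideal, because $[F\cup F']_n=[F]_n\cap[F']_n$. If $A$ is
$h$-large and $F\subseteq h$ is a pattern, then $A\cap[F]_n$ is $h$-large.

\begin{Def}
A condition of $\bL(h)$ is a tree $S$ of finite sequences $s$ with
$s(n)\in\Omega_n$. It has a stem, comparable with all its nodes, and for each
$s\in S$ extending the stem the set $\suc_S(s)=\{a:s^\frown a\in S\}$ is
$h$-large. The order is inclusion. $S^{[s]}$ is the tree of nodes of $S$
comparable with $s$.
\end{Def}

The union of the stems of the generic filter is a sequence
$\bar a=(a_n:n<\omega)$. Given $e\in\dom h$, we can intersect all successor
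sets of a condition, from the stem on, with the sets $[\{(e,h(e))\}]_n$. So by
density $a_n(e)=h(e)\res n$ for almost all $n$. Therefore
\begin{equation}\label{eq:borel}
\bL(h)\text{ forces that the Borel function }
H(e)(i)=\limsup_na_n(e)(i)\text{ extends }h.
\end{equation}

A \emph{front} of $S$ is an antichain of nodes extending the stem that meets
every branch. By absoluteness of well-foundedness, it also meets the branches
in any extension. The next lemma is the standard fusion for Laver forcing.

\begin{Lem}\label{lem:fusion}
$\bL(h)$ is proper. If $S\in\bL(h)$ and the sets $D_k$ ($k<\omega$) are dense
open, then some $S'\le S$ has fronts $J_k$ such that $S'^{[s]}\in D_k$ for all
$s\in J_k$.
\end{Lem}

\begin{proof}
First take a single dense open $D$. Call a node $s\in S$ extending the stem
\emph{solved} if some $S'\le S$ with stem $s$ has a front $J$ with
$S'^{[u]}\in D$ for all $u\in J$. If the solved immediate successors of $s$
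form an $h$-large set, then the union of their witnesses shows that $s$ is
solved. So an unsolved node has an $h$-large set of unsolved successors. If the
stem were unsolved, we would get a condition below $S$ whose nodes are all
unsolved from the stem on. But an extension of it in $D$ has a solved stem. So
the stem of $S$ is solved.

Applied to $D_0$, this gives $S_0\le S$ and a front $J_0$. Given $S_k$ and
$J_k$, apply it to $D_{k+1}$ and $S_k^{[v]}$, for each immediate successor $v$
of a node of $J_k$. Taking unions gives $S_{k+1}$ and $J_{k+1}$. The nodes of
$J_k$ have length at least $k$, and successor sets at or below $J_k$ are never
changed again. So $S'=\bigcap_kS_k$ is a condition as required.

If $S\in N$ and the $D_k$ list the dense open sets of $N$, we can choose each
$S_k$ and $J_k$ in $N$. Then $S'$ is $N$-generic.
\end{proof}

$\bL(h)$ need not preserve outer measure. The next lemma extracts what remains
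of the proof that Laver forcing does (see \cite{JS,Pa}, and \cite{Za05} for a
similar transfinite process). The co-ideals whose Laver forcing preserves outer
measure are characterized in \cite{GNR}.

\begin{Lem}\label{lem:fix}
Suppose $S_0\in\bL(h)$ forces that $\dot U$ is open and
$\lambda(\dot U)\le\eps$. Then there are $S\le S_0$, with stem $s_0$, and Borel
sets $B_s$ for $s_0\subseteq s\in S$, with the following properties. Write
\[A_s(y)=\{a\in\suc_S(s):y\in B_{s^\frown a}\}.\]
\begin{enumerate}
\item $\lambda(B_{s_0})\ge1-\eps$.
\item For each $s$ and each pattern $F\subseteq h$, almost every $y\in B_s$
satisfies $d(A_s(y)\cap[F]_{|s|})>0$.
\item For $y\in B_{s_0}$, let $S(y)$ be the tree of those $s\in S$ such that
$y\in B_u$ whenever $s_0\subseteq u\subseteq s$. If $S(y)$ is a condition, then
it forces $y\notin\dot U$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply Lemma~\ref{lem:fusion} to the sets of conditions deciding
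$C\subseteq\dot U$, for $C$ clopen, and call the result $S$. Let $U_s$ be the
union of the clopen $C$ with $S^{[s]}\forc C\subseteq\dot U$. Then
$\lambda(U_s)\le\eps$, the sets $U_s$ increase along branches, and
\begin{equation}\label{eq:read}
S\forc\dot U=\bigcup_nU_{\bar a\res n}.
\end{equation}

Consider families $\bar B=(B_s:s_0\subseteq s\in S)$ of Borel sets modulo null
sets, ordered coordinatewise. For such a family define $A_s(y)$ as in the
statement, and put
\[L_{s,F}=\{y:d(A_s(y)\cap[F]_{|s|})>0\},\qquad
\Phi(\bar B)_s=\inf_{F\subseteq h}L_{s,F}.\]
The infimum is taken in the measure algebra. Since $S$ is countable, $\Phi$ is
well defined. It is monotone.

We claim that if all $B_s$ have measure at least $1-\eps$, then so do all
$\Phi(\bar B)_s$. Fix $s$ and $F$, and let $A=\suc_S(s)\cap[F]_{|s|}$. Choose
$m_0<m_1<\cdots$ with $\mu_{m_i}(A)\ge d(A)/2>0$, and put
\[\rho_i(y)=\mu_{m_i}(A_s(y)\cap A)\,/\,\mu_{m_i}(A).\]
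Then $0\le\rho_i\le1$. The integral of $\rho_i$ is an average of numbers
$\lambda(B_{s^\frown a})$, so it is at least $1-\eps$. Outside $L_{s,F}$ we
have $\rho_i\to0$. By dominated convergence, $\lambda(L_{s,F})\ge1-\eps$. For
fixed $s$ the sets $L_{s,F}$ are downwards directed, so their infimum also has
measure at least $1-\eps$. This proves the claim.

Let $B^0_s=2^\omega\setminus U_s$. Since $B^0_{s^\frown a}\subseteq B^0_s$, we
have $\Phi(\bar B^0)\le\bar B^0$. Iterate $\Phi$ from $\bar B^0$, taking infima
at limits. The sequence is decreasing, and all measures stay at least
$1-\eps$. By the ccc it reaches a fixed point $\bar B$ at a countable stage.
Choose representatives $B_s\subseteq B^0_s$. Then (1) and (2) hold, and (3)
follows from \eqref{eq:read}.
\end{proof}

Note that the exceptional null set in (2) depends on $F$, and there may be
uncountably many $F$. So $S(y)$ need not be a condition for any $y$. We get
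around this by choosing $h$ generically.

\subsection*{The Iterand}

\begin{Def}
Let $X\subseteq2^\omega$ have size at most $\aleph_1$. A \emph{ranking} of $X$
is a function $f:X\to\omega_1$ all of whose fibres are thin.
\end{Def}

Fix a ranking $f$ and an injection $\iota:X\to\omega_1$. Let
$X^+=\{x\in X:f(x)>0\}$. Let $\bE_f$ be the $\sigma$-closed forcing of
countable partial functions $c$ on $X^+$ with $c(x)<f(x)$. It adds a function
$g:X^+\to\omega_1$ below $f$. For a partial function $c$ from $X^+$ to
$\omega_1$, define $h_c$ by
\[h_c(t_{c(x)}\oplus x)=t_{\iota(x)}\qquad(x\in\dom c),\]
where $\oplus$ interleaves two reals. Put
\[R_f=\bE_f*\bL(h_{\dot g}).\]
This forcing is proper.

\begin{Lem}\label{lem:rank}
$R_f$ forces that $g$ is a ranking of $X^+$.
\end{Lem}

\begin{proof}
Let $H$ be the Borel function from \eqref{eq:borel}. Then
$x\mapsto H(t_\xi\oplus x)$ is Borel, and it sends each $x$ with $g(x)=\xi$ to
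$t_{\iota(x)}$.
\end{proof}

\begin{Lem}\label{lem:main}
$R_f$ preserves Lebesgue outer measure.
\end{Lem}

\begin{proof}
Let $Y\subseteq2^\omega$ and $\lambda^*(Y)>\eps$. Suppose $(c,\dot S_0)$ forces
that $\dot U$ is open and has measure at most $\eps$. We find $y\in Y$ and a
stronger condition that forces $y\notin\dot U$.

Lemma~\ref{lem:fix} holds in the $\bE_f$-extension, and $\bE_f$ adds no reals.
So in $V$ there are a tree $S$ with stem $s_0$, a family $\bar B$ and a
condition $c_0\supseteq c$ forcing that $S$ and $\bar B$ satisfy
Lemma~\ref{lem:fix} for $h_{\dot g}$, $\dot S_0$ and $\dot U$.

Take $N\prec H(\chi)$ containing $f,\iota,(t_\xi),c_0,S$ and $\bar B$. Let $M$
be its transitive collapse, and let $\delta=N\cap\omega_1$. Extend $c_0$ to a
condition $c_1$ with domain $X^+\cap M$. For $x$ in this domain we have
$c_1(x)<f(x)<\delta$ and $\iota(x)<\delta$. So every pattern
$F\subseteq h_{c_1}$ belongs to $M$. As $c_1$ forces $F\subseteq h_{\dot g}$,
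item (2) of Lemma~\ref{lem:fix} holds in $V$ for these countably many $F$.

\emph{Choice of $y$.} The set
\[Z=\Theta\cup\{x\in X:f(x)\le\delta\}\]
is a countable union of thin sets, so it is universally null. Since
$\lambda^*(Y)+\lambda(B_{s_0})>1$, the set $Y\cap B_{s_0}$ is not null. Using
Lemma~\ref{lem:thin}(2), choose $y\in Y\cap B_{s_0}$ such that
\begin{itemize}
\item[(a)] $y$ is random over $M$, and $M[y]\cap Z\subseteq M$;
\item[(b)] if $y\in B_s$ and $F\subseteq h_{c_1}$ is a pattern, then
$d(A_s(y)\cap[F]_{|s|})>0$.
\end{itemize}

\emph{Choice of the condition.} By (a), each $x\in X^+$ that lies in
$M[y]\setminus M$ has $f(x)>\delta$. So we can extend $c_1$ to a condition
$c_2$ by giving these countably many points the value $\delta$. We claim that
\begin{equation}\label{eq:nonew}
c_2\forc h_{\dot g}\res M[y]=h_{c_1}.
\end{equation}
Let $g\supseteq c_2$ be generic, and suppose $t_{g(x)}\oplus x\in M[y]$. Then
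$t_{g(x)}\in M[y]\cap\Theta\subseteq M$, so $g(x)<\delta$. Also $x\in M[y]$. By
the choice of $c_2$, this gives $x\in M$. Hence $x\in\dom c_1$, which proves
\eqref{eq:nonew}.

\emph{$c_2$ forces that $S(y)$ is a condition.} Let $s\in S(y)$ extend $s_0$,
and put $n=|s|$. Then $y\in B_s$ and $\suc_{S(y)}(s)=A_s(y)$. Let
$F\subseteq h_g$ be a pattern. By \eqref{eq:nonew}, $F=F_0\cup F_1$, where
$F_0\subseteq h_{c_1}$ and $\dom F_1$ is disjoint from $M[y]$. The set
$A=A_s(y)\cap[F_0]_n$ belongs to $M[y]$, and $d(A)>0$ by (b).
Lemma~\ref{lem:indep}, applied to the model $M[y]$, gives
\[d(A_s(y)\cap[F]_n)=d(A\cap[F_1]_n)>0.\]
So $A_s(y)$ is $h_g$-large.

Therefore $(c_2,S(y))$ is a condition below $(c,\dot S_0)$. By
Lemma~\ref{lem:fix}(3), it forces $y\notin\dot U$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:random}}

Let $R_0$ be the $\sigma$-closed collapse of $2^{\aleph_0}$ to $\aleph_1$. It
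adds no reals, so it preserves outer measure. In $V[G_1]$, let
$X_1=2^\omega\cap V$, and let $f_1:X_1\to\omega_1$ be one-to-one. This is a
ranking.

Suppose $n\ge1$, and $f_n$ is a ranking of $X_n$ in $V[G_n]$. Let $R_n$ be
$R_{f_n}$, as defined in $V[G_n]$. It is proper, and it preserves outer measure
by Lemma~\ref{lem:main}. Let $X_{n+1}=\{x\in X_n:f_n(x)>0\}$, and let $f_{n+1}$
be the generic function $g$. By Lemma~\ref{lem:rank}, it is a ranking of
$X_{n+1}$ in $V[G_{n+1}]$.

In $V[G_\omega]$, a point $x$ lying in every $X_n$ would give a descending
sequence of ordinals $f_1(x)>f_2(x)>\cdots$. Hence
\[2^\omega\cap V=\bigcup_{n\ge1}f_n^{-1}\{0\}.\]
Each set on the right is still thin in $V[G_\omega]$. By
Lemma~\ref{lem:thin}(1), their union is universally null. \qed

\section*{The Diagram of Results}
\addcontentsline{toc}{section}{The Diagram of Results}

For every Suslin ccc ideal we have the implications
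\[
\begin{array}{c}\text{nep, pres. Borel}\\\text{outer measure}\end{array}
\xrightarrow{\ \ref{thm:KS}\ }
\begin{array}{c}\text{strongly pres.}\\\text{generics}\end{array}
\xrightarrow{\ \ref{lem:star}\ }
\begin{array}{c}\text{pres. outer}\\\text{measure}\end{array}
\longrightarrow
\begin{array}{c}\text{old reals}\\\text{positive.}\end{array}
\]
The table shows which of these properties pass to the limit of a countable
support iteration of proper forcings. In the first two rows the property is
assumed for the iterands. In the last row it is assumed for the proper initial
segments.

\begin{center}
\begin{tabular}{l|c|c}
 & meager & Lebesgue null\\ \hline
strongly preserves generics &
\multicolumn{2}{c}{yes, for every Suslin ccc ideal (\ref{thm:iter})}\\ \hline
preserves outer measure & consistently not (\ref{thm:cohen}) &
no (\ref{thm:random})\\ \hline
old reals positive & yes (Raghavan \cite{Ra}) & no (\ref{thm:random})
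\end{tabular}
\end{center}

By the first two rows, the middle implication consistently cannot be reversed
for proper forcings, for either meager or null. We do not know whether an
iteration as in Theorem~\ref{thm:cohen} exists in ZFC.

\end{document}
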